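# Sharp localization threshold for Bogoliubov excitations in one-dimensional quasiperiodic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sum rule for the Bogoliubov excitations of a Bose superfluid in an Aubry-André lattice with tunneling $t$, quasiperiodic amplitude $\Delta$, and mean interaction energy $Un$. It bounds the localized bandwidth from below in terms of the density at four points, for all couplings and all irrational frequencies. It implies that localized excitations exist for $\Delta>Un+O(t+\sqrt{tUn})$, whereas we show that none exist below a fixed multiple of $Un$. At weak interaction and Diophantine frequency the threshold is exactly $\Delta=2t$. Below it, all excitations are extended. Above it, the lowest mobility edge is strictly positive and at most of order $(Un)^{1/3}$.

---

A particle hopping on a chain with an incommensurate cosine potential localizes at a finite amplitude, $\Delta=2t$, and does so at all energies at once [1,2]. Additional harmonics generally split this transition and produce mobility edges. Their existence has been proved for several linear models, whose special form allows one to compute the Lyapunov exponent from the global theory of analytic transfer matrices [3,4].

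In a superfluid, such harmonics are generated by the interactions. Lellouch and Sanchez-Palencia [5] found numerically that the Bogoliubov excitations of the Aubry-André-Hubbard model are then extended at low energy and localized at high energy, over a range of intermediate couplings. They accounted for this with a two-harmonic effective potential and an approximate locator criterion. Later numerical work confirmed the localization [6] and found branching mobility edges [7]. To our knowledge, no published work proves where localized excitations occur in this model. The difficulty is that the excitations scatter from the solution of a nonlinear equation, which has no closed form. Even weak interactions are delicate. For $\Delta>2t$ the interaction energy is small on the lattice, but its continuation to complex phases is not controlled, and a positive Lyapunov exponent need not survive a perturbation that is merely uniformly small [8].

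Here we bypass this difficulty with a sum rule that uses only the continuity, positivity, and reflection symmetry of the density. It gives explicit regions of the diagram that contain localized excitations. Together with a complementary criterion for extended states, it fixes the weak-interaction threshold exactly and bounds the mobility edge. No harmonic is dropped. Complete proofs are given in the Supplemental Material (SM).

We take the mean-field equations of Ref. [5] on the infinite chain and set $t=1$. The single-particle Hamiltonian is

$$
(H_0\phi)_j=2\phi_j-\phi_{j+1}-\phi_{j-1}+V(\theta+jr)\phi_j,\qquad V(\theta)=\Delta\cos2\pi\theta ,
$$

with $\Delta\ge0$ and $r$ irrational, and $\varepsilon_0$ is the bottom of its spectrum. We call $r$ Diophantine if $\operatorname{dist}(kr,\mathbb Z)$ is bounded below by a constant times an inverse power of $k\ge1$. The density background solves the Gross-Pitaevskii equation (GPE), $H_0\phi+U\phi^3=\mu\phi$. For each $g=Un>0$ there is one solution of mean density $n$ that lies between two positive constants. It has the form $U\phi_j^2=W(\theta+jr)$, where $W$ is even, analytic, strictly positive, and of period one. Its maximum $M$ obeys (SM, Sec. 1)

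$$
\mu\le g\le\mu-\varepsilon_0\le M\le\min\Big\{\mu+\Delta,\ g^{1/3}\big(g+\tfrac{10}{3}\Delta\big)^{2/3}\Big\}.\tag{1}
$$

In terms of $q=u+v$, $p=E(u-v)$, and $\lambda=E^2$, the Bogoliubov-de Gennes equations (BdGEs) read

$$
Ap=\lambda q,\qquad Bq=p,\qquad A=H_0-\mu+W,\quad B=A+2W.\tag{2}
$$

The diagonal entries of $A$ and $B$ are values of the functions $a=2+V-\mu+W$ and $b=a+2W$. Let $\Sigma$ be the spectrum of $AB$. The $4\times4$ transfer matrix of Eq. (2) has Lyapunov exponents $\pm L_1$ and $\pm\gamma$, with $L_1\ge\gamma\ge0$. The smaller one, $\gamma$, is the inverse localization length. As in Ref. [5], we call an energy localized if $\gamma>0$ and extended if $\gamma=0$. This splits $\Sigma$ into $\Sigma_{\rm loc}$ and $\Sigma_{\rm ext}$. The lowest mobility edge is $E_c=\inf\{E\ge0:E^2\in\Sigma_{\rm loc}\}$, and $|\cdot|$ denotes Lebesgue measure in the variable $\lambda$.

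Our first result concerns the whole localization diagram.

**Theorem 1.** *Let $r$ be irrational, $\Delta\ge0$, and $g>0$.*

*(i) The spectrum accumulates at zero energy, and $E_c>0$.*

*(ii) There is an absolute constant $c_0>0$ such that $\Sigma_{\rm loc}$ is empty for $\Delta\le c_0g$.*

*(iii) The sum rule*

$$
|\Sigma_{\rm loc}|-|\Sigma_{\rm ext}|\ \ge\ S\equiv(ab)(0)-(ab)\big(\tfrac12\big)-2(a+b)\big(\tfrac r2\big)-2(a+b)\big(\tfrac{r+1}2\big)\tag{3}
$$

*holds. Moreover $S>0$, so that extended and localized excitations coexist, whenever*

$$
g<2\quad\text{and}\quad(2-g)(\Delta-2)>6\,g^{1/3}\big(g+\tfrac{10}3\Delta\big)^{2/3},\tag{4}
$$

*or*

$$
\Delta>g+8+4\sqrt{5+2g}.\tag{5}
$$

For small $g$, condition (4) holds for all $\Delta\ge2+11g^{1/3}$. For large $g$, statements (ii) and (iii) place the onset of localization between two lines, $c_0g$ and $[1+o(1)]g$. The extended-localized regime has no upper boundary in $\Delta$. The fragmented regime of Ref. [5] is defined by a density threshold, and in the mean-field equations it still carries extended low-energy excitations.

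Our second result is sharp in $\Delta$. Let $\Sigma_0$ be the spectrum of $(H_0-\varepsilon_0)^2$.

**Theorem 2.** *Fix $\Delta$ and $r$, and let $g\to0$.*

*(i) If $\Delta>2$ and $r$ is irrational, then $|\Sigma_{\rm ext}|\to0$, the symmetric difference of $\Sigma_{\rm loc}$ and $\Sigma_0$ has measure tending to zero, $\gamma\to\ln(\Delta/2)$ in measure on $\Sigma_0$, and $E_c\to0$.*

*(ii) If $\Delta>2$ and $r$ is Diophantine, there are constants $C,C'$, depending on $\Delta$ and $r$, such that for small $g$*

$$
0<E_c\le CM\le C'g^{1/3}.\tag{6}
$$

*(iii) If $\Delta<2$ and $r$ is Diophantine, then $\Sigma_{\rm loc}$ is empty for small $g$.*

We now derive the sum rule. The lattice has a center of reflection at four phases. It is a site for $\theta_1=0$ and $\theta_2=1/2$, and a bond for $\theta_3=r/2$ and $\theta_4=(r+1)/2$. At these phases, even and odd excitations alternate in any symmetric box. Consider the function of $\lambda$ equal to one between each even level and the next odd level, and to zero elsewhere. As the box grows, it converges weakly to a spectral shift function $\xi_i(\lambda)\in[0,1]$. The combination

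$$
\Xi=\xi_1-\xi_2+\xi_3+\xi_4
$$

has the following properties, the last three holding almost everywhere:

$$
\int\Xi\,d\lambda=-S,\qquad \Xi\ge-1,\qquad \Xi\ge0\ \text{ outside }\Sigma,\qquad \Xi=1\ \text{ on }\Sigma_{\rm ext}.\tag{7}
$$

The first is a trace identity and the second is immediate (SM, Sec. 3). The third holds because, in a gap, each $\xi_i$ is $0$ or $1$ and continuity in the phase forces their sum to be even (SM, Sec. 4). The fourth holds because extended waves are reflectionless, which gives $\xi_i=1/2$ (SM, Sec. 5). Integration yields $-S\ge|\Sigma_{\rm ext}|-|\Sigma_{\rm loc}|$, which is Eq. (3).

The use of reflection traces to measure a spectrum is due to Thouless [9] and to Avron, van Mouche, and Simon [10], for the noninteracting cosine model. The exact evaluation in Ref. [10] rests on an ordering of even and odd band edges that fails for other potentials [11]. The parity constraint above replaces that ordering. Trace formulas in terms of $\xi$ functions come from Ref. [12], and the reflectionless property is that of Kotani theory [13]. That theory has been extended to a single propagating channel of finite-range operators [14], and we prove the version needed for the BdGEs.

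To obtain conditions (4) and (5), put $m=2-\mu$, and let a star denote values at $\theta=1/2$. Both conditions imply $m+\Delta>0$, so $(ab)(0)\ge(m+\Delta)^2$. Since $V(\theta_3)+V(\theta_4)=0$,

$$
S\ge(m+\Delta)^2-a_*b_*-8m-16M .
$$

Equation (1) gives $a_*\le2$, and therefore

$$
a_*b_*=(m-\Delta)^2+W_*(4a_*-W_*)\le(m-\Delta)^2+8M.
$$

Hence $S\ge4[m(\Delta-2)-6M]$. With $m\ge2-g$ and Eq. (1), this proves that condition (4) suffices. Alternatively, $a_*b_*\le4+4M$ and $M\le\mu+\Delta$ give

$$
S\ge(2+\Delta-\mu)^2-20-12\mu-20\Delta .
$$

For $g\le\Delta$ the right-hand side can only decrease when $\mu$ is replaced by $g$. It then equals $(\Delta-g)^2-16(\Delta-g)-16-32g$, which is positive under condition (5).

The sum rule is an equality in two limits. For $\Delta=0$ one has $\Sigma=[0,16+8g]$ and $S=-(16+8g)$. For $g\to0$ one finds $S\to4(2-\varepsilon_0)(\Delta-2)$, which equals $|\Sigma_0|$ when $\Delta>2$. The second equality leaves no room for a finite extended bandwidth, and it is the source of Theorem 2(i) and (ii) (SM, Sec. 6). The statements on extended excitations follow from the quantized dependence of the Lyapunov exponents on a complex phase (SM, Sec. 7).

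In summary, we have proved that arbitrarily weak interactions create a mobility edge throughout the localized phase of the Aubry-André model. For Diophantine frequencies they create none in its extended phase, and the lowest edge lies below a fixed multiple of the peak interaction energy. The sum rule also gives explicit conditions for a mobility edge at any interaction strength. These results concern the mean-field equations and the Lyapunov exponent, and we do not prove that the localized spectrum is pure point. Conditions (4) and (5) are only sufficient, and they do not reach the intermediate couplings plotted in Ref. [5]. The number of mobility edges and the optimal rate in Eq. (6) are left open.

---

## Supplemental Material

Sections 1 and 2 construct the background and isolate the propagating channel. Sections 3 to 5 prove Eq. (7), and Secs. 6 and 7 prove the remaining statements. Brackets $\langle\cdot\rangle$ denote the average over $\theta$.

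### 1. The density background

Put $\psi=\sqrt U\phi$, so that $W=\psi^2$ and the GPE reads $A\psi=0$. Fix $\mu>\varepsilon_0$. Existence and uniqueness follow the standard method for the Fisher-KPP equation [15].

The constant $\sqrt{\mu+\Delta}$ is a supersolution. By Dini's theorem, the Dirichlet ground energy of $H_0$ on a large box $[-N,N]$ is below $\mu$ uniformly in $\theta$. A small multiple of the corresponding ground state is a subsolution, bounded below at the origin uniformly in $\theta$. Monotone iteration from the supersolution therefore gives a solution $\psi(\theta+jr)$, with $\psi$ even, $\inf\psi>0$, and $W\le\mu+\Delta$.

If $\rho\psi$ is another solution lying between positive constants, then

$$
\sum_\pm\frac{\psi_{j\pm1}}{\psi_j}(\rho_j-\rho_{j\pm1})+W_j(\rho_j^2-1)\rho_j=0 .
$$

Evaluating this where $\rho$ approaches its supremum gives $\rho\le1$. Exchanging the two solutions gives $\rho=1$.

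The linearized operator is $B$. Since $B\psi=2W\psi$, it has a bounded positive inverse on $\ell^\infty$. By the implicit function theorem and uniqueness, $\psi$ is analytic in $(\theta,\mu)$, and $\partial_\mu\psi=B^{-1}\psi>0$. Also $A\ge0$ and $0$ is in its spectrum, because $\psi$ is a bounded positive solution.

We now prove Eq. (1), with $g=\langle W\rangle$.

- The GPE gives $a=(\psi_{j+1}+\psi_{j-1})/\psi_j$, so $2-\mu+g=\langle a\rangle\ge2$.
- Multiplying the GPE by $\psi$ and averaging gives $g^2\le\langle W^2\rangle\le(\mu-\varepsilon_0)g$.
- The inequality $0\le A\le H_0-\mu+M$ gives $\mu-\varepsilon_0\le M$.
- Differentiating in $\theta$ gives $B\psi'=-V'\psi$. With $B\ge2W$ this yields $\langle W'^2\rangle\le\langle V'^2\rangle=2\pi^2\Delta^2$. Therefore

$$
M^{3/2}\le g^{3/2}+\tfrac34\big\langle\sqrt W\,|W'|\big\rangle\le g^{3/2}+\tfrac{10}3\Delta\sqrt g .
$$

The first two bounds also show that $\mu\mapsto g$ is a bijection from $(\varepsilon_0,\infty)$ onto $(0,\infty)$.

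The operator $AB$ is similar to $K=B^{1/2}AB^{1/2}\ge0$, whose spectrum $\Sigma$ is independent of $\theta$ and contains $0$. A square-summable solution of $Ap=0$ has zero Wronskian with $\psi$ and hence vanishes. Thus $0$ is not an eigenvalue, and $\Sigma$ accumulates there.

### 2. The transfer matrix and the propagating channel

Equation (2) is the kernel equation of a block operator $\mathcal D$, with transfer matrix $T$:

$$
\mathcal D=\begin{pmatrix}A&-\lambda\\-1&B\end{pmatrix},\qquad
T=\begin{pmatrix}\mathcal V&-I\\ I&0\end{pmatrix},\qquad
\mathcal V=\begin{pmatrix}a&-\lambda\\-1&b\end{pmatrix}.
$$

The operator $\mathcal D$ is invertible exactly when $\lambda\notin\Sigma$. This is equivalent to uniform hyperbolicity [16]: the solutions decaying at $+\infty$ and those decaying at $-\infty$ form two transverse planes, continuous in $\theta$, and the decay is uniformly exponential.

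The function $\mathcal L=L_1+\gamma$ is the top exponent of $\wedge^2T$. It is subharmonic in $\lambda$, harmonic outside $\Sigma$, and equal to $\ln|\lambda|+o(1)$ at infinity. It therefore has the Thouless form

$$
\mathcal L(\lambda)=\int\ln|\lambda-\lambda'|\,d\nu(\lambda'),\tag{S1}
$$

with $\nu$ a probability measure on $\Sigma$.

Introduce $x=-p/\psi$, $w=q/\psi$, $c_j=\psi_j\psi_{j+1}$, and the currents $X_j=c_j(x_{j+1}-x_j)$ and $Y_j=c_j(w_{j+1}-w_j)$. The BdGEs become

$$
X_j-X_{j-1}=\lambda W_jw_j,\qquad Y_j-Y_{j-1}=2W_j^2w_j+W_jx_j .\tag{S2}
$$

For two solutions, the Wronskian

$$
\Omega(\Psi,\Psi')=x_jX'_j-X_jx'_j+\lambda(w_jY'_j-Y_jw'_j)
$$

does not depend on $j$. It is unchanged if the currents are taken at $j-1$.

Let $\lambda>0$. The matrix that advances $(x_j,X_{j-1},w_j,Y_{j-1})$ by one site has nonnegative entries and a positive diagonal. It contains the cycle $w\to X\to x\to Y\to w$, so a product of three such matrices is strictly positive. By cone contraction [17], there is a solution $\Psi^u$ with four positive components that grows exponentially faster than all complementary solutions, uniformly in $\theta$. Reflection gives the fastest decaying solution $\Psi^s$, with $x^s,w^s>0$ and $X^s,Y^s<0$.

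The $\Omega$-orthogonal complement of $\Psi^u$ and $\Psi^s$ is a plane $\mathcal C$ with exponents $\pm\gamma$. We call it the propagating channel. The splitting is continuous in $\theta$ and extends holomorphically to complex $\lambda$ near the positive axis, where $L_1$ is harmonic [17].

A solution in $\mathcal C$ is determined by $(w_j,Y_{j-1})$. Indeed, if both vanish, orthogonality gives $xX^u-Xx^u=xX^s-Xx^s=0$. The ratios $X^u/x^u$ and $X^s/x^s$ have opposite signs, so $x=X=0$.

### 3. Even and odd excitations at the symmetric phases

The reflection $R$ is $j\mapsto-j$ at $\theta_1,\theta_2$ and $j\mapsto-1-j$ at $\theta_3,\theta_4$. Let $A_N$ and $B_N$ be the restrictions to a symmetric box, and fix $\Lambda>\|A\|\|B\|$.

After conjugation by $(-1)^j$, both are positive definite tridiagonal matrices with positive off-diagonal entries. Such matrices and their products are oscillatory [18]. Consequently $A_NB_N$ has simple eigenvalues $0<\lambda_1<\lambda_2<\cdots$, and its $k$th eigenvector has nonzero end entries and exactly $k-1$ sign changes. The eigenvectors are thus alternately even and odd, starting with an even one.

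Let $\xi_N$ be the indicator of $\bigcup_k[\lambda_{2k-1},\lambda_{2k})$. For a site center the last interval ends at $\Lambda$. The ratio of the determinants of $\mathcal D_N$ in the odd and even sectors is

$$
h_N(\lambda)=\frac{\prod_k(\lambda_{2k}-\lambda)}{\prod_k(\lambda_{2k-1}-\lambda)}
=(\Lambda-\lambda)^{-\sigma}\exp\int_0^\Lambda\frac{\xi_N(\lambda')\,d\lambda'}{\lambda'-\lambda},\tag{S3}
$$

where $\sigma=1$ for a site center and $\sigma=0$ for a bond center.

The alternating sum of the eigenvalues is $\operatorname{Tr}(RA_NB_N)$. Since $AB$ has five diagonals, this trace involves only the sites next to the center. It equals $ab+4$ for a site and $-2(a+b)$ for a bond. Hence

$$
\int_0^\Lambda\xi_N=\begin{cases}\Lambda-4-(ab)(\theta_i),&i=1,2,\\ 2(a+b)(\theta_i),&i=3,4.\end{cases}\tag{S4}
$$

Let $G_N(j,k)$ be the $2\times2$ blocks of $\mathcal D_N^{-1}$. For a site, Cramer's rule gives $h_N=\det G_N(0,0)$. For a bond, the two sectors differ by $2I$ at site $0$, so $h_N=\det[I+2G_N(0,0)+2G_N(0,-1)]$. For $\lambda\notin[0,\Lambda]$ these inverses are uniformly bounded and converge strongly. Thus $h_N\to h$ and $\xi_N\to\xi$ weakly, with $0\le\xi\le1$ and $\pi\xi=\arg h(\lambda+i0)$ almost everywhere. Equations (S3) and (S4) pass to the limit, which proves the first two properties in Eq. (7).

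Let the columns of the $2\times2$ matrices $Q_j$ be the $(p_j,q_j)$ of a basis of solutions decaying at $+\infty$. Expressing the Green's function through them gives

$$
h_{1,2}=\frac{\det Q_0}{\det(Q_{-1}-Q_1)},\qquad h_{3,4}=\frac{\det(Q_{-1}+Q_0)}{\det(Q_{-1}-Q_0)}.\tag{S5}
$$

### 4. Parity in the gaps

Let $\lambda\in(0,\Lambda)\setminus\Sigma$. Choose the basis $Q_j(\theta)$ real and continuous for $\theta\in\mathbb R$. Then $Q_j(\theta+1)=Q_j(\theta)C(\theta)$, and $\det C$ has a constant sign $\epsilon$.

Since $a$ and $b$ are even, $j\mapsto Q_{-j}(-\theta)$ is a basis of the solutions at phase $\theta$ that decay at $-\infty$. So is $j\mapsto Q_{-1-j}(r-\theta)$. By transversality, the determinants

$$
D(\theta)=\det\begin{pmatrix}Q_0(\theta)&Q_0(-\theta)\\ Q_1(\theta)&Q_{-1}(-\theta)\end{pmatrix},\qquad
\tilde D(\theta)=\det\begin{pmatrix}Q_{-1}(\theta)&Q_0(r-\theta)\\ Q_0(\theta)&Q_{-1}(r-\theta)\end{pmatrix}
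$$

never vanish, and each has a constant sign.

The value $D(\theta_1)$ is the product of the numerator and denominator of $h_1$ in Eq. (S5). The value $D(\theta_2)$ is the same product for $h_2$, times a factor of sign $\epsilon$, because $-\theta_2=\theta_2-1$. The same holds for $\tilde D$ at $\theta_3$ and $\theta_4$, because $r-\theta_3=\theta_3$ and $r-\theta_4=\theta_4-1$.

All four $h_i$ are therefore real, finite, and nonzero, and both $h_1h_2$ and $h_3h_4$ have sign $\epsilon$. It follows that $\xi_i\in\{0,1\}$ and that $\Xi$ is an even integer. Since $\Xi\ge-1$, we obtain $\Xi\ge0$.

### 5. The extended part of the spectrum

We show that $\xi_i=1/2$ almost everywhere on $\Sigma_{\rm ext}$. Write $\lambda=\lambda_0+i\eta$, with $\lambda_0>0$ and $\eta>0$ small. The channel $\mathcal C$ contains solutions $\Psi^\pm$ that decay at $\pm\infty$ at the rate $\gamma(\lambda)$.

*Green's function.* Solving Eq. (2) with a point source shows that the kernel of the symmetric operator $(A-\lambda B^{-1})^{-1}=B^{1/2}(K-\lambda)^{-1}B^{1/2}$ is

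$$
\frac{p^+_jp^-_k}{\Omega(\Psi^+,\Psi^-)}+\frac{p^s_jp^u_k}{\Omega(\Psi^s,\Psi^u)},\qquad j\ge k .
$$

For a real, nonzero, finitely supported $f$, the function $G_f=f\cdot(A-\lambda B^{-1})^{-1}f$ has positive imaginary part in the upper half plane. It splits as

$$
G_f=m_f+k_f,\qquad m_f=\frac{(f\cdot p^+)(f\cdot p^-)}{\Omega(\Psi^+,\Psi^-)}.
$$

Here $k_f$ collects the terms in $p^sp^u$ and the terms $(p^+_jp^-_k-p^-_jp^+_k)/2\Omega(\Psi^+,\Psi^-)$. The latter do not depend on the basis of $\mathcal C$. Hence $k_f$ is continuous in $(\theta,\lambda)$ up to the real axis, and real on it.

*Almost every phase.* Define

$$
F_j=\operatorname{Im}(\bar x_jX_j-\lambda w_j\bar Y_j),\qquad e_j=|Y_{j-1}|^2/c_{j-1}+2W_j^2|w_j|^2 .
$$

Equation (S2) gives $F_{j-1}-F_j=\eta e_j$. Thus $F_j(\Psi^+)>0>F_j(\Psi^-)$.

Put $F=(F_{-1}+F_0)/2$ and $P_\pm=e_0(\Psi^\pm)/|F(\Psi^\pm)|$. By Sec. 2, $e_0$ is positive definite on $\mathcal C$, so $P_\pm$ are bounded below by a positive constant. The average of $|\ln(F_{-1}/F_0)|$ is $2\gamma$ for both solutions. The inequality $\ln(\alpha/\beta)\ge2(\alpha-\beta)/(\alpha+\beta)$, valid for $\alpha\ge\beta>0$, then gives

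$$
\langle P_\pm\rangle\le2\gamma/\eta .\tag{S6}
$$

Next, differentiate the transfer relation for $\Psi^-$ in $\lambda$, pair it with $\Psi^+$ through $\Omega$, and average. The terms containing $\partial_\lambda\Psi^-$ cancel, and

$$
|\partial_\eta\gamma|\le\big|\big\langle W_0x_0^+w_0^-/\Omega(\Psi^+,\Psi^-)\big\rangle\big| .
$$

By Eq. (S2),

$$
Y^+_0w^-_0-Y^+_{-1}w^-_{-1}=W_0x_0^+w_0^-+Y^+_{-1}Y^-_{-1}/c_{-1}+2W_0^2w_0^+w_0^- .
$$

After division by $\Omega$, the left-hand side has zero average. The Cauchy-Schwarz inequality gives

$$
|\partial_\eta\gamma|\le\Big\langle\sqrt{e_0(\Psi^+)e_0(\Psi^-)}\,\big/\,|\Omega(\Psi^+,\Psi^-)|\Big\rangle .
$$

Let $F(\cdot,\cdot)$ be the Hermitian form associated with $F$. On the plane $\mathcal C$,

$$
|F(\Psi,\Psi')|^2-F(\Psi)F(\Psi')=\tfrac14\kappa\,|\Omega(\Psi,\Psi')|^2
$$

with $\kappa$ independent of the vectors, since both sides transform alike under a change of basis. At $\eta=0$ one has $F(\Psi,\Psi')=\Omega(\bar\Psi,\Psi')/2i$, so $\kappa\to1$ uniformly as $\eta\to0$. With $\rho=|F(\Psi^+,\Psi^-)|^2/|F(\Psi^+)F(\Psi^-)|$, we obtain

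$$
2|\partial_\eta\gamma|\le[1+o(1)]\Big\langle\sqrt{P_+P_-}\,(1+\rho)^{-1/2}\Big\rangle .\tag{S7}
$$

By Eq. (S1), $\gamma$ is a logarithmic potential minus the function $L_1$, which is harmonic and even in $\eta$. For almost every $\lambda_0\in\Sigma_{\rm ext}$, the quantities $\partial_\eta\gamma$ and $\gamma/\eta$ therefore have the same finite limit. Equations (S6) and (S7) then force

$$
\Big\langle\sqrt{P_+P_-}\,\big[1-(1+\rho)^{-1/2}\big]\Big\rangle\to0 ,
$$

so that $\rho\to0$ in measure.

By Fatou's lemma, for almost every $\theta$ there is a sequence $\eta\to0$ along which $\rho\to0$, $P_\pm$ stay bounded, and the normalized $\Psi^\pm$ converge. The limits satisfy $F(\Psi^\pm)\ne0$ and $F(\Psi^+,\Psi^-)=0$. Hence $\Psi^-$ is proportional to $\bar\Psi^+$, and $m_f$ is purely imaginary in the limit. By Fubini's theorem, for almost every $\theta$,

$$
\operatorname{Re}G_f(\lambda_0+i0)=k_f(\lambda_0)\quad\text{almost everywhere on }\Sigma_{\rm ext}.\tag{S8}
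$$

*Every phase.* Given $\theta$, take phases $\theta^{(l)}\to\theta$ for which Eq. (S8) holds. Let $J\subset(0,\infty)$ be a compact interval and $\beta$ a constant with $k_f(\theta,\cdot)<\beta$ on $J$. For large $l$, we have $\arg(G_f-\beta)\ge\pi/2$ almost everywhere on $J\cap\Sigma_{\rm ext}$ at the phase $\theta^{(l)}$.

These arguments are bounded harmonic functions that converge in the upper half plane, so their boundary values converge weakly. Thus $\operatorname{Re}G_f\le\beta$ almost everywhere on $J\cap\Sigma_{\rm ext}$ at the phase $\theta$. The reverse inequality is obtained in the same way. Taking countably many $J$ and $\beta$ proves Eq. (S8) for every $\theta$.

*Symmetric phases.* At $\theta_i$ the reflection preserves $\mathcal C$ and changes the sign of $\Omega$. So $\mathcal C$ has a basis made of an even solution $\Psi^e$ and an odd solution $\Psi^o$, locally holomorphic in $\lambda$ and real for real $\lambda$. We may normalize $\Psi^\pm=\Psi^e\pm\zeta\Psi^o$. Choose $f=\delta_j+R\delta_j$ with $f\cdot p^e\ne0$. Then

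$$
m_f=-\frac{(f\cdot p^e)^2}{2\zeta\,\Omega(\Psi^e,\Psi^o)} .
$$

Now use the basis $(\Psi^s,\Psi^+)$ in Eq. (S5). The numerator vanishes if $\Psi^+$ is replaced by $\Psi^o$, and the denominator vanishes if it is replaced by $\Psi^e$. So $h_i$ is also proportional to $1/\zeta$. The ratio $h_i/m_f$ is therefore meromorphic, not identically zero, and real on the real axis.

By Eq. (S8), $h_i(\lambda_0+i0)$ is purely imaginary almost everywhere on $\Sigma_{\rm ext}$. It is finite and nonzero almost everywhere by Eq. (S3). Hence $\xi_i=1/2$. This completes the proof of Eq. (7) and of the sum rule.

### 6. The weak-interaction limit for $\Delta>2$

We use four known properties of $H_0$ for $\Delta>2$.

- Its spectrum is symmetric about $2$ and has measure $2\Delta-4$ [10,19].
- Its Lyapunov exponent $\gamma_0$ equals $\ln(\Delta/2)$ on the spectrum [20].
- Its density of states is absolutely continuous [21]. In particular, the spectrum has positive measure in every neighborhood of $\varepsilon_0$.
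- For Diophantine $r$, there is $\tau>0$ such that the spectrum has measure at least $\tau\eta$ in $[\varepsilon_0,\varepsilon_0+\eta]$ for all small $\eta$ [22].

*Bandwidths.* The first property gives $|\Sigma_0|=4(2-\varepsilon_0)(\Delta-2)$. By Eq. (1), $M\to0$ and $\mu\to\varepsilon_0$, so $S\to|\Sigma_0|$. Also $K\to A_0^2$ in norm, where $A_0=H_0-\varepsilon_0$. Thus $\Sigma$ lies in shrinking neighborhoods of $\Sigma_0$, and $|\Sigma\setminus\Sigma_0|\to0$. With the sum rule,

$$
|\Sigma_0|+2|\Sigma_{\rm ext}|-o(1)\le|\Sigma_{\rm loc}|+|\Sigma_{\rm ext}|\le|\Sigma_0|+o(1).
$$

Hence $|\Sigma_{\rm ext}|\to0$ and $|\Sigma_0\setminus\Sigma_{\rm loc}|\to0$. The third property gives $E_c\to0$.

*Lyapunov exponent.* At $g=0$ and $\lambda>0$, $T$ splits into two single-particle transfer matrices, at the energies $\varepsilon_0\mp\sqrt\lambda$. The first is uniformly hyperbolic and, by the Thouless formula, has the strictly larger exponent. By unique ergodicity its expanding direction dominates uniformly, so $L_1\to\gamma_0(\varepsilon_0-\sqrt\lambda)$ as $g\to0$.

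For $\lambda<0$, $\mathcal L$ converges by the stability of uniform hyperbolicity. The measures $\nu$ in Eq. (S1) thus converge weakly, and $\mathcal L$ converges in $L^1$ on bounded real intervals. Therefore $\gamma=\mathcal L-L_1\to\gamma_0(\varepsilon_0+\sqrt\lambda)$ in measure. This proves Theorem 2(i).

*Mobility edge.* Section 3 also applies to $A=B=A_0$ and defines a function $\Xi^0$. Put

$$
\Phi(\lambda)=\int\frac{\Xi(\lambda')\,d\lambda'}{\lambda'-\lambda}=\ln\frac{h_1h_3h_4}{h_2},
$$

and define $\Phi^0$ likewise. For $\lambda=-z^2$, the operator $\mathcal D_N$ is similar to $\left(\begin{smallmatrix}A_N&z\\-z&B_N\end{smallmatrix}\right)$. At $A=B=A_0$ this matrix is normal, and its inverse has norm at most $1/\operatorname{Re}z$.

Interpolate linearly from $(A_0,A_0)$ to $(A,B)$. By Eq. (1), this is a diagonal perturbation of norm at most $3M$. For $\operatorname{Re}z\ge6M$, the inverse stays below $2/\operatorname{Re}z$ along the path. The inverses in the even and odd sectors differ by a matrix of rank at most two. The derivative of $\ln h_N$ along the path is thus at most $24M/\operatorname{Re}z$ in modulus. Letting $N\to\infty$,

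$$
|\Phi(-z^2)-\Phi^0(-z^2)|\le96M/\operatorname{Re}z .\tag{S9}
$$

In particular $\Xi\to\Xi^0$ weakly. By Eq. (7), $\Xi^0\ge-1$ everywhere, $\Xi^0\ge0$ outside $\Sigma_0$, and $\int\Xi^0=-|\Sigma_0|$. So $\Xi^0$ is $-1$ on $\Sigma_0$ and $0$ elsewhere, almost everywhere.

Take the weight $f(\lambda)=\eta^2/(\lambda+\eta^2)^2$, for which $\int f\Xi=\eta^2\Phi'(-\eta^2)$. For $\eta\ge12M$, Cauchy's estimate on the disk $|\lambda+\eta^2|\le\eta^2/2$ turns Eq. (S9) into

$$
\Big|\int f(\Xi-\Xi^0)\Big|\le384M/\eta .
$$

For Diophantine $r$ we have $|\Sigma_0\cap[0,\eta^2]|\ge\tau^2\eta^2$, so $\int f\Xi^0\le-\tau^2/4$. On the other hand, Eq. (7) gives $\Xi\ge0$ below $E_c^2$, so $\int f\Xi\ge-\eta^2/(E_c^2+\eta^2)$. Therefore

$$
\frac{\eta^2}{E_c^2+\eta^2}\ge\frac{\tau^2}4-\frac{384M}\eta .
$$

The choice $\eta=3072M/\tau^2$, admissible for small $g$, gives $E_c\le\sqrt8\,\eta/\tau$. With Eq. (1) and Theorem 1(i), proved below, this is Eq. (6).

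### 7. Regions without localized excitations

Let $\mathcal L_y$ be the sum of the two largest exponents of $T(\theta+iy)$. For analytic $4\times4$ transfer matrices and irrational $r$, Theorems 1.2 to 1.5 of Ref. [23] state the following.

- $\mathcal L_y$ is continuous in the transfer matrix, for uniform convergence on a strip.
- It is convex and piecewise affine in $y$, with slopes $2\pi k/l$, where $k$ is an integer and $1\le l\le4$.
- If the second and third exponents differ and $\mathcal L_y$ is affine near $y=0$, the corresponding splitting into two planes is dominated.

For real $\lambda$, $\mathcal L_y$ is even in $y$. Suppose that $W$ is analytic on $|\operatorname{Im}\theta|\le y_1$ and that

$$
\mathcal L_{y_1}-\mathcal L_0<\pi y_1/2 .\tag{S10}
$$

The slope at $y=0^+$ is then nonnegative and smaller than $\pi/2$, so it is zero. If $\gamma>0$, the splitting is dominated and $T$ is uniformly hyperbolic, so $\lambda\notin\Sigma$. Thus Eq. (S10) implies $\lambda\notin\Sigma_{\rm loc}$.

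*Low energy.* At $\lambda=0$, $T$ is block triangular, with the transfer matrices of $A$ and $B$ as blocks. For small $|y|$, the first has the periodic nonvanishing solution $\psi(\theta+iy)$, so its exponents are zero. The second is uniformly hyperbolic, so its exponent is affine and even in $y$ near zero [3], hence constant. Thus $\mathcal L_{y_1}=\mathcal L_0$ for a small $y_1$. By continuity, Eq. (S10) holds for small $\lambda$. This proves Theorem 1(i).

*Small $\Delta/g$.* Suppose that $|V|\le\mu/10$ on the strip $|\operatorname{Im}\theta|\le y_1$. With $\psi=\sqrt\mu(1+\varphi)$ and $\nabla^2$ the lattice Laplacian, the GPE reads

$$
(-\nabla^2+2\mu)\varphi=-V(1+\varphi)-\mu(3\varphi^2+\varphi^3).
$$

The inverse of the operator on the left has norm $1/2\mu$ in the supremum norm on the strip. The equation is thus a contraction on $|\varphi|\le1/10$, and its solution is the background by uniqueness.

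On the strip, $a=O(1)$ and $b=O(1+\mu)$, and $\lambda=O(1+\mu)$ on $\Sigma$. Every $2\times2$ minor of $T$ is $0$, $\pm1$, $ab-\lambda$, or an entry of $\mathcal V$ up to sign. Hence $\mathcal L_{y_1}\le\ln(1+\mu)+C_1$, with $C_1$ an absolute constant independent of $y_1$. On the real axis, positivity in Eq. (S2) gives

$$
\mathcal L_0\ge L_1\ge\big\langle\ln(1+2W_j^2/c_j)\big\rangle\ge\ln(1+\mu).
$$

Equation (S10) therefore holds on all of $\Sigma$ once $y_1>2C_1/\pi$. Fix such a $y_1$ and set $c_0=1/(20\cosh2\pi y_1)$. If $\Delta\le c_0g$, then $\mu\ge g-\Delta\ge g/2$, and $|V|\le\mu/10$ on the strip. This proves Theorem 1(ii).

*Weak interaction for $\Delta<2$.* For Diophantine $r$, the single-particle transfer matrix at the spectral edge $\varepsilon_0$ is analytically conjugate, up to sign, to a constant unipotent matrix [24]. This gives a real analytic quasiperiodic solution of $H_0\chi=\varepsilon_0\chi$. A solution at the bottom of the spectrum changes sign at most once, so by recurrence $\chi$ never does (compare Ref. [15]). We may thus take $\chi(\theta)$ positive and of period one, and normalize it by $\langle\chi^4\rangle=\langle\chi^2\rangle$.

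We show by averaging that $W\to0$ on a fixed strip. Put $s^2=\mu-\varepsilon_0$, $\psi=s\chi\omega$, $\tilde c(\theta)=\chi(\theta)\chi(\theta+r)$, and $sI(\theta)=\tilde c(\theta-r)[\omega(\theta)-\omega(\theta-r)]$. The GPE becomes

$$
I(\theta+r)-I(\theta)=s(\chi^4\omega^3-\chi^2\omega),\qquad\omega(\theta+r)-\omega(\theta)=sI(\theta+r)/\tilde c(\theta).
$$

For the vector $z=(\omega-1,I)$ this reads

$$
z(\theta+r)-z(\theta)=s(f_0+Nz)+O(s|z|^2+s^2),
$$

$$
f_0=\begin{pmatrix}0\\ \chi^4-\chi^2\end{pmatrix},\qquad N=\begin{pmatrix}0&1/\tilde c\\3\chi^4-\chi^2&0\end{pmatrix}.
$$

The remainder is polynomial in $z$ with analytic coefficients. We have $\langle f_0\rangle=0$, and $\langle N\rangle$ has two real nonzero eigenvalues of opposite signs.

Because $r$ is Diophantine, the equations $Z_0(\theta+r)-Z_0(\theta)=f_0$ and $Z_1(\theta+r)-Z_1(\theta)=N-\langle N\rangle$ have analytic solutions on a strip independent of $s$. The substitution $z=sZ_0+(1+sZ_1)\tilde z$ gives

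$$
\tilde z(\theta+r)-(1+s\langle N\rangle)\tilde z(\theta)=O(s^2+s|\tilde z|^2).
$$

The right-hand side has Lipschitz constant $O(s^2+s|\tilde z|)$. The operator on the left has an inverse of norm $O(1/s)$ in the supremum norm on the strip. For small $s$, the equation is therefore a contraction on a ball $|\tilde z|\le C_2s$. The resulting $\psi$ is positive on the real axis, so it is the background, and $W=O(s^2)$ on the strip.

At $g=0$, $\mathcal L_y$ is the sum of the single-particle exponents at $\varepsilon_0\pm\sqrt\lambda$. At phase $\theta+iy$, each equals $\max\{\gamma_0,\ \ln(\Delta/2)+2\pi|y|\}$ [3]. So $\mathcal L_{y_1}=\mathcal L_0$ for all $\lambda\ge0$ when $2\pi y_1<\ln(2/\Delta)$. By continuity and compactness in $\lambda\in[0,\Lambda]$, Eq. (S10) holds on all of $\Sigma$ for small $g$. This proves Theorem 2(iii).
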